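\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hil}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\epsilon}

\title{AF flows, broken symmetries and quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find exactly which moduli of continuity can replace rectifiability in the theorem of Bratteli and Kishimoto on continuous symmetries of AF flows. We also answer two questions from their paper: there is a translation invariant nearest neighbour spin chain whose time evolution is not a cocycle perturbation of an AF flow, whereas every quasi-free flow of the CAR algebra is an arbitrarily small inner perturbation of a flow of product type.
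\end{abstract}

\section{Introduction}

A flow $\alpha$ of a unital $C^*$-algebra $A$ is a strongly continuous one-parameter automorphism group. Its inner perturbations are the flows generated by $\delta_\alpha+\ad ib$, where $\delta_\alpha$ is the generator of $\alpha$ and $b\in A_{sa}$. One calls $\alpha$ an AF flow if some increasing sequence of finite-dimensional $\alpha$-invariant *-subalgebras has dense union. Bratteli and Kishimoto \cite{BK} proved two theorems about AF flows of simple algebras, with a view to separating their inner perturbations from the time evolutions of quantum lattice models. We determine the range of the first theorem and then turn to the models themselves.

The first theorem \cite[Theorem 2.3]{BK} concerns a continuous path of automorphisms with $\gamma_s\delta_\alpha\gamma_s^{-1}=\delta_\alpha+\ad ib(s)$. If $b$ is rectifiable, the path does not move any extreme KMS state. We show that the hypothesis is optimal: {\em for every modulus of continuity weaker than Lipschitz there is such a path which moves all the extreme KMS states} (Theorem \ref{sharp}). Continuous symmetry breaking occurs even for a circle action which commutes exactly with an inner perturbation of an AF flow (Proposition \ref{circle}). So it cannot by itself serve as the obstruction sought in \cite[Remark 2.4]{BK}. When $b$ is an indefinite integral, on the other hand, we extend the conclusion from the extreme points to the whole simplex (Proposition \ref{smooth}).

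The second theorem \cite[Theorem 3.6]{BK} says that inner perturbations of AF flows satisfy a real rank zero condition, called F0. Flows outside this class were constructed in \cite{K1,BK} by means of inductive limits. No quantum lattice model was shown to lie outside it, and Kishimoto recorded the problem again in \cite{K3}. We give an example: {\em an explicit translation invariant nearest neighbour chain of spin one is not a cocycle perturbation of an AF flow} (Theorem \ref{chain}). It has a spectral gap and conserves the charge $\sum_j2^{-j}d_j$. Such exponentially weighted charges, and frustration-free Hamiltonians which conserve them, appear in the physics literature on quantum breakdown models \cite{HHL,LB}. There it has also been observed that breaking such a symmetry need not close the gap.

For quasi-free flows of the CAR algebra, \cite[Proposition 4.1]{BK} establishes a $K_1$ condition. It is left open there whether they satisfy F0, and whether they are inner perturbations of AF flows. We answer both questions: {\em every quasi-free flow becomes of product type after an inner perturbation of arbitrarily small norm} (Theorem \ref{car}). In particular the isotropic XY chain is an inner perturbation of an AF flow, so lattice models occur on both sides. The closest earlier result is Kishimoto's equivariant version \cite[Theorem 4.6]{K2} of the flip argument of Effros and Rosenberg \cite{ER}. It requires that the flip be approximately implemented by almost invariant unitaries. We follow that strategy, and our main task is to construct the unitaries.

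We do not decide whether Proposition \ref{smooth} holds for every rectifiable $b$, nor on which side the Heisenberg model lies.

\section{Paths of symmetries}

Let $\alpha$ be a flow of a unital simple $C^*$-algebra $A$, with generator $\delta$. For $c\neq0$ let $K_c$ be the simplex of $c$-KMS states. Its extreme boundary $\partial K_c$ consists of the factorial ones.

We use the perturbation theory of KMS states \cite[Section 5.4.1]{BR}. For $h\in A_{sa}$ it gives a continuous affine map $\omega\mapsto\omega^{(h)}$ from $K_c$ to the positive $c$-KMS functionals for $\delta+\ad ih$. Up to normalization every such functional arises in this way, and $\omega^{(h)}$ is quasi-equivalent to $\omega$. The function $h\mapsto\omega^{(h)}(1)$ is $C^1$, with derivative $-c\,\omega^{(h)}$. The action $\Phi$ of symmetries on $K_c$ defined in \cite{BK} is given by
$$
\Phi(\gamma^{-1})\omega=\omega^{(b)}\gamma/\omega^{(b)}(1)\qquad\text{if }\ \gamma\delta\gamma^{-1}=\delta+\ad ib .
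$$

By a {\em symmetry path} we mean a pointwise norm continuous path $(\gamma_s)$ of automorphisms, together with a norm continuous path $b(s)\in A_{sa}$, such that $\gamma_s\delta\gamma_s^{-1}=\delta+\ad ib(s)$. It is continuous in the symmetry group $G_\alpha$ of \cite{BK}. By \cite[Theorem 2.3]{BK}, if $\alpha$ is an AF flow and $b$ is rectifiable, then $\Phi(\gamma_s)|\partial K_c$ does not depend on $s$.

Suppose that $\|b(s)-b(t)\|\le\psi(|s-t|)$. If $\liminf_{t\to0}\psi(t)/t<\infty$, then subdivision shows that $b$ is Lipschitz, and that theorem applies. In every other case its conclusion can fail.

\begin{theo}\label{sharp}
Let $\psi:(0,\infty)\to(0,\infty)$ be non-decreasing, with $\psi(t)/t\to\infty$ as $t\to0$. There are an AF flow of the CAR algebra and a symmetry path $(\gamma_s)_{0\le s\le\pi}$ such that
$$
\gamma_0=\id,\qquad b(0)=b(\pi)=0,\qquad \|b(s)-b(t)\|\le\psi(|s-t|)\quad(s\ne t),
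$$
and such that $\Phi(\gamma_\pi)$ has no fixed point in $\partial K_c$ for any $c\ne0$.
\end{theo}

The flow comes from a classical chain with rapidly growing couplings $J_k=4^{k^2}$. Let $A=\bigotimes_{k\ge1}M_{N_k}$, where the $N_k$ are powers of $2$. Let $z_k\in M_{N_k}$ be normal contractions such that
\begin{quote}
$(*)$ every disc of radius $4^{-k}/8$ with centre in $\T$ contains at least $4^{-k}N_k/100$ eigenvalues of $z_k$, counted with multiplicity.
\end{quote}
Put
$$
V_k=-\tfrac12J_k|z_k+z_{k+1}|^2,\qquad H_n=\sum_{k\le n}V_k,\qquad
B_n=\bigotimes_{k\le n}M_{N_k}\otimes C^*(z_{n+1}).
$$
Since $V_k$ commutes with $B_n$ for $k>n$, the formula $\alpha_t|B_n=\Ad e^{itH_n}$ defines an AF flow, and $\bigcup B_n$ is a core for its generator $\delta$. Like every AF flow, it has KMS states for all $c$.

\begin{lem}\label{order}
If $c>0$ and $\omega\in\partial K_c$, then $\pi_\omega(z_k)$ converges strongly to a scalar of modulus one. If the $z_k$ are unitary and $c<0$, the same holds for $(-1)^kz_k$.
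\end{lem}

\begin{proof}
Let $c>0$ and regard the commuting $z_k$ as random variables under $\omega$. For $|z|,|w|\le1$ put $D(z,w)=(1+|w|)^2-|z+w|^2$. Then
\begin{equation}\label{eqD}
1-|z|\le D(z,w),\qquad |z-w|^2\le D(z,w)+(1-|w|)^2 .
\end{equation}
By the KMS condition on $B_k$, the law of $(z_1,\dots,z_k)$ given $z_{k+1}=w$ is the Gibbs law for $H_k$. In the disc of $(*)$ centred at $w/|w|$ (at any point if $w=0$) we have $D(\cdot,w)\le4^{-k}/2$. Since $-2J_j\le V_j\le0$, the probability that $D(z_k,z_{k+1})>4^{-k}$ is at most
$$
100\cdot4^k\exp\Big(-c\,4^{-k-1}J_k+2c\sum_{j<k}J_j\Big).
$$
This is summable in $k$. By the Borel--Cantelli lemma and (\ref{eqD}), $z_k$ converges almost surely to a point of $\T$. Hence $\pi_\omega(z_k)\Omega_\omega$ converges to a unit vector. As $(z_k)$ is a central sequence, $\pi_\omega(z_k)$ converges strongly to a central element, which is a scalar.

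If the $z_k$ are unitary, replacing $z_k$ by $(-1)^kz_k$ replaces $V_k$ by $-V_k-2J_k$. This reverses the flow and gives the last assertion.
\end{proof}

The next lemma rotates a discrete angle continuously, at a cost which does not depend on the fineness of the discretization. Let $N$ be even and $\eta=2\pi/N$. On $\ell^2(\Z/N\Z)$ let $ze_j=e^{ij\eta}e_j$ and $Se_j=e_{j-1}$, so that $SzS^*=e^{i\eta}z$. Below, $C$ denotes absolute constants.

\begin{lem}\label{rot}
Let $a:[0,\pi]\to\C$ have supremum norm and Lipschitz constant at most $L$. There is a path of unitaries $u(s)\in M_N$, with $u(j\eta)=S^j$ and Lipschitz constant at most $2N$, such that
$$
r(s)=u(s)\re(a(s)z)u(s)^*-\re(e^{is}a(s)z)
$$
has Lipschitz constant at most $CL$ and vanishes at the points $j\eta$. We may take $u$ constant on the first half of every interval $[j\eta,(j+1)\eta]$, or alternatively on the second half of every such interval.
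\end{lem}

\begin{proof}
Fix $j$ and put $a'=e^{ij\eta}a(j\eta)$ and $F=\re(a'z)$. The reflections $R_me_l=e_{m-l}$ satisfy
$$
S=R_mR_{m+1},\qquad R_mFR_m=\re(\overline{a'}e^{-im\eta}z).
$$
So we can choose $m$ such that $\|[R_m,F]\|$ and $\|[R_{m+1},F]\|$ are both at most $L\eta$. The path
$$
v(\tau)=e^{i\pi\tau(1-R_m)/2}\,e^{i\pi\tau(1-R_{m+1})/2},\qquad0\le\tau\le1,
$$
joins $1$ to $S$ with speed at most $2\pi$, and $v(\tau)Fv(\tau)^*$ has speed at most $CL\eta$.

On $[j\eta,(j+1)\eta]$ let $u(s)=v(\tau(s))S^j$, where $\tau$ rises linearly from $0$ to $1$ on one half of the interval and is constant on the other. Then
$$
r(s)=vFv^*+u(s)\re\big((a(s)-a(j\eta))z\big)u(s)^*-\re(e^{is}a(s)z).
$$
Each of the three terms has Lipschitz constant at most $CL$ there. For the second we use $|a(s)-a(j\eta)|\le L\eta$.
\end{proof}

\noindent{\em Proof of Theorem \ref{sharp}.}
Take $N_1=N_2\le N_3=N_4\le\cdots$, to be specified below. Let $z_k,S_k\in M_{N_k}$ be the unitaries $z,S$ above. Then $(*)$ holds if $N_k$ is large. Dropping constants, we have $V_k=V_k(0)$, where
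$$
V_k(s)=-J_k\re(e^{-is}z_kz_{k+1}^*).
$$
With $J_0=0$ and $V_0(s)=0$,
$$
V_{k-1}+V_k(s)=\re(a_k(s)z_k),\qquad a_k(s)=-J_{k-1}z_{k-1}^*-J_ke^{-is}z_{k+1}^* .
$$
Apply Lemma \ref{rot}, with $L=2J_k$, at each joint eigenvalue of $z_{k-1}$ and $z_{k+1}$. Use the first alternative for odd $k$ and the second for even $k$. We obtain unitaries $u_k(s)\in C^*(z_{k-1})\otimes M_{N_k}\otimes C^*(z_{k+1})$ with
$$
\Ad u_k(s)\big(V_{k-1}+V_k(s)\big)=V_{k-1}(s)+V_k+r_k(s).
$$
Here $r_k$ has Lipschitz constant at most $CJ_k$ and norm at most $CJ_k/N_k$. Also $u_k(s)$ commutes with $V_j$ for $j\ne k-1,k$. Put $U_n=u_1u_2\cdots u_n$ and $U_0=1$. By induction,
\begin{equation}\label{eqU}
\Ad U_n(s)\big(H_{n-1}+V_n(s)\big)=H_n+\sum_{k\le n}b_k(s),\qquad b_k=U_{k-1}r_kU_{k-1}^* .
\end{equation}
The Lipschitz constant of $U_{k-1}$ is at most $2kN_k$. Hence
$$
\|b_k(s)-b_k(t)\|\le C\min\{kJ_k|s-t|,\ J_k/N_k\}.
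$$
Since $\psi(t)/t\to\infty$, the first bound is at most $2^{-k}\psi(|s-t|)$ when $|s-t|$ is below a threshold independent of $N_k$. We take $N_k$ so large that the second bound does the same above this threshold. Then $b=\sum_kb_k$ converges uniformly, has the required modulus, and vanishes at $0$ and $\pi$.

As $u_n(s)$ commutes with $B_m$ for $n\ge m+2$, the limit $\gamma_s=\lim\Ad U_n(s)$ is an endomorphism which depends continuously on $s$. We check that it is onto. For each $s$ and $l$, one of $u_{2l-1}(s)$ and $u_{2l}(s)$ is a power of the corresponding shift. If $u_n(s)$ is a power of $S_n$, then it normalizes $B_{n-1}$. The earlier unitaries belong to $B_{n-1}$ and the later ones commute with it. So $\gamma_s(B_{n-1})=B_{n-1}$ for infinitely many $n$.

For $x\in B_m$ and $n>m$ we have $\delta(x)=i[H_{n-1}+V_n(s),x]$. Thus (\ref{eqU}) gives $\gamma_s\delta=(\delta+\ad ib(s))\gamma_s$ on a core, and $(\gamma_s)$ is a symmetry path. Finally, $\gamma_\pi$ commutes with $\alpha$ and $\gamma_\pi(z_k)=-z_k$. Hence $\Phi(\gamma_\pi)\omega=\omega\gamma_\pi^{-1}$, and this operation changes the sign of the scalar in Lemma \ref{order}. \qed

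\begin{prop}\label{circle}
There are an inner perturbation $\alpha'$ of an AF flow of the CAR algebra and an action $\gamma$ of $\T$ commuting with $\alpha'$, such that $\gamma$ acts freely on the extreme $c$-KMS states of $\alpha'$ for every $c>0$.
\end{prop}

\begin{proof}
Let $f(t)=\min\{1,4t,4-4t\}$. On $\C^N$ define $ye_j=f(j/N)e_{j+1}$ and $Qe_j=je_j$ for $1\le j\le N$. Then $\Ad e^{itQ}(y)=e^{it}y$ and $\|[y,y^*]\|=O(1/N)$. By Lin's theorem \cite{L}, almost normal contractive matrices are close to normal ones, uniformly in the dimension. So there are normal contractions $z$ with $\|z-y\|\to0$ as $N\to\infty$.

Computing the *-moments of $y$, we see that the eigenvalue distribution of $z$ converges weakly to the law of $f(t)\zeta$, with $(t,\zeta)$ uniform on $[0,1]\times\T$. This law dominates one half of Haar measure on $\T$. We can therefore choose $N_k$ and such pairs $y_k,z_k\in M_{N_k}$ so that $(*)$ holds and $\|y_k-z_k\|\le2^{-k}/J_k$.

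Let $V_k'=-\frac12J_k(y_k+y_{k+1})^*(y_k+y_{k+1})$. Then $h=\sum_k(V_k'-V_k)$ converges in norm. Let $\alpha'$ be generated by $\delta+\ad ih$, which equals $\sum_k\ad iV_k'$ on the core $\bigcup B_n$. The action $\gamma_t=\bigotimes_k\Ad e^{itQ_k}$ preserves this core and fixes each $V_k'$, so it commutes with $\alpha'$.

An extreme $c$-KMS state $\omega$ of $\alpha'$ is quasi-equivalent to one of $\alpha$. By Lemma \ref{order}, $\lim\omega(y_k)$ exists and has modulus one. Replacing $\omega$ by $\omega\gamma_t$ multiplies this limit by $e^{it}$.
\end{proof}

A homeomorphism $\Phi(\gamma)$ need not be affine, so fixing $\partial K_c$ does not formally imply fixing $K_c$. The following result gives the stronger conclusion, in particular for all $C^1$ paths $b$.

\begin{prop}\label{smooth}
Let $\alpha$ be an AF flow of a unital simple AF algebra. Let $(\gamma_s)$ be a symmetry path with $b(s)=b(0)+\int_0^sb'(r)\,dr$, where $b'$ is Bochner integrable. Then $\Phi(\gamma_s)=\Phi(\gamma_0)$ on the whole of $K_c$.
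\end{prop}

\begin{proof}
The eigenvectors of $\delta$ span a dense subspace of $A$. So the means $P_\lambda=\lim_{T\to\infty}T^{-1}\int_0^Te^{-i\lambda t}\alpha_t\,dt$ exist pointwise in norm, and $P_\lambda(\delta-i\lambda)=0$. If $\delta(x)=i\lambda x$ and $x_r=\gamma_s^{-1}\gamma_r(x)$, then
$$
(\delta-i\lambda)(x_r)=-i\big[\gamma_s^{-1}(b(r)-b(s)),x_r\big].
$$
Suppose that $b$ is differentiable at $s$, as it is almost everywhere. Apply $P_\lambda$, divide by $r-s$ and let $r\to s$. This gives $[P_0\gamma_s^{-1}(b'(s)),x]=0$. Thus $P_0\gamma_s^{-1}(b'(s))$ is a scalar $\kappa(s)$.

For $\omega\in K_c$ put $Z(s)=\omega^{(b(s))}(1)$, an absolutely continuous function. Since $\omega^{(b(s))}\gamma_s$ is $\alpha$-invariant, we have almost everywhere
$$
Z'(s)=-c\,\omega^{(b(s))}(b'(s))=-c\,\kappa(s)Z(s).
$$
Hence $\mu(s)=Z(s)/Z(0)$ does not depend on $\omega$. By \cite[Theorem 2.3]{BK}, the equality $\omega^{(b(s))}\gamma_s=\mu(s)\,\omega^{(b(0))}\gamma_0$ holds for $\omega\in\partial K_c$. Both sides are affine and continuous in $\omega$, so it holds on $K_c$.
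\end{proof}

\section{A spin chain and real rank zero}

We recall the condition introduced in \cite{BK}.

\medskip\noindent
{\bf Condition F0.} For each $\eps>0$ there is $\nu>0$ with the following property. Every self-adjoint contraction $x\in\D(\delta_\alpha)$ with $\|\delta_\alpha(x)\|<\nu$ lies at distance less than $\eps$ from a self-adjoint $k\in\D(\delta_\alpha)$ of finite spectrum, such that $(\delta_\alpha+\ad ib)(k)=0$ for some $b\in A_{sa}$ with $\|b\|<\eps$.

\medskip
Every cocycle perturbation of an AF flow of a UHF algebra satisfies F0, by \cite[Theorem 3.6]{BK} and \cite[Proposition 3.1]{K1}.

Let $A=\bigotimes_{j\in\Z}M_3$. Let $|0\rangle,|1\rangle,|2\rangle$ be the standard basis of $\C^3$, and let $h$ be the projection of $\C^3\otimes\C^3$ onto the span of
$$
|10\rangle-\sqrt2\,|02\rangle\qquad\text{and}\qquad|12\rangle-\sqrt2\,|20\rangle .
$$
Write $h_j$ for $h$ acting at the sites $j,j+1$. Let $\alpha$ be the flow with generator $\delta=\sum_j\ad ih_j$, and let $\alpha'$ be the flow with generator $\delta'=\delta-\ad ih_0$. The local elements form a core for both generators \cite[Theorem 6.2.4]{BR}.

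\begin{theo}\label{chain}
The flow $\alpha'$ does not satisfy F0. Consequently $\alpha$ is not a cocycle perturbation of an AF flow.
\end{theo}

For a finite interval $\Lambda$, let $H_\Lambda$ be the sum of the $h_j$ supported in $\Lambda$, and let $\Pi_\Lambda$ be the projection onto its kernel. The {\em value} of a string $d=d_1\cdots d_L\in\{0,1,2\}^L$ is $\sum_j2^{L-j}d_j$. Let $p$ be the product measure on strings which gives the digits $0,1,2$ the weights $\frac14,\frac12,\frac14$. A digit is then a sum of two fair bits. So with $N=2^L$, the value $X$ has probability $w_N(X)/N^2$, where
$$
w_N(X)=\max\{0,\ N-|X-N+1|\}.
$$
For $0\le X\le2N-2$ let $\psi^L_X$ be the normalization of $\sum\sqrt{p(d)}\,|d\rangle$, the sum being over the strings of value $X$.

\begin{lem}\label{gap}
The vectors $\psi_X^L$ form an orthonormal basis of $\ker H_{[1,L]}$. There is $g>0$ such that $H_{[1,L]}\ge g(1-\Pi_{[1,L]})$ whenever $L\ge8$ is a multiple of $4$.
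\end{lem}

\begin{proof}
A vector $\sum f(d)\sqrt{p(d)}\,|d\rangle$ lies in the kernel if and only if $f$ is invariant under the carries $02\to10$ and $12\to20$. Carries preserve the value and lower the sum of the digits. Repeated carrying leads to a string consisting of a run of $2$'s, possibly empty, followed by a binary word. Such a string is determined by its value. This proves the first assertion. It also identifies $\Pi_{[1,L]}$ with the conditional expectation in $L^2(p)$ given the value.

Consider three consecutive blocks of four sites, with values $Y_1,Y_2,Y_3$, and put $N=16$. With the obvious notation we claim that
\begin{equation}\label{eqover}
\|\Pi_{12}\Pi_{23}-\Pi_{123}\|\le8^{-1/2}.
\end{equation}
Condition on the total value, and write it as $N^2\beta_1+N\beta+\beta_3$ with $0\le\beta,\beta_3<N$. Then
$$
Y_1=\beta_1-c_1,\qquad Y_2=\beta+Nc_1-c_2,\qquad Y_3=\beta_3+Nc_2,\qquad c_1,c_2\in\{0,1\}.
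$$
Now $\Pi_{12}$ and $\Pi_{23}$ are the conditional expectations given the third and the first block, respectively. Given $(c_1,c_2)$ the blocks are independent, and the laws of the outer blocks depend only on $c_1$ and $c_2$ respectively. So it suffices to bound the correlation coefficient of $c_1$ and $c_2$. Their joint law is proportional to $a_{c_1}m_{c_1c_2}b_{c_2}$, where
$$
a_c=w_N(\beta_1-c),\qquad b_c=w_N(\beta_3+Nc),\qquad
m=\begin{pmatrix}\beta+1&\beta\\N-\beta-1&N-\beta\end{pmatrix}.
$$
We may assume that all $a_c,b_c$ are positive, since otherwise one of the variables is constant. Then $\frac12\le a_0/a_1\le2$. The determinant and both column sums of $m$ equal $N$. Hence $(am)_i\ge N\min(a_0,a_1)$ and $(mb)_0(mb)_1\ge Nb_0b_1$. The square of the correlation coefficient is therefore
$$
\frac{N^2a_0a_1b_0b_1}{(am)_0(am)_1(mb)_0(mb)_1}\le\frac2N ,
$$
which proves (\ref{eqover}).

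We finish by the method of Fannes, Nachtergaele and Werner. For projections $E,F$ one has
$$
E^\perp F^\perp+F^\perp E^\perp\ge-\|EF-E\wedge F\|\,(E^\perp+F^\perp)
$$
by \cite[Lemma 6.3]{FNW}. Divide $[1,L]$ into blocks of four sites and put $K=\sum_i(1-\Pi_{i,i+1})$. Non-adjacent terms commute, so (\ref{eqover}) gives $K^2\ge(1-2\cdot8^{-1/2})K$. Thus $K\ge\frac14(1-\Pi_{[1,L]})$. If $\kappa$ is the least non-zero eigenvalue of $H_{[1,8]}$, then $2H_{[1,L]}\ge\kappa K$. We may take $g=\kappa/8$.
\end{proof}

\noindent{\em Proof of Theorem \ref{chain}.}
Let $d_j$ be the matrix ${\rm diag}(0,1,2)$ at the site $j$, and put $x=\sum_{j\ge1}2^{-j}d_j-1$. Since $h_j$ commutes with $2d_j+d_{j+1}$, the image under $\delta'$ of the $n$-th partial sum has norm $O(2^{-n})$. Hence $x\in\D(\delta')$, $\delta'(x)=0$ and $\|x\|=1$.

Suppose that F0 holds. For a small $\eps$ take $k$ and $b$ as in that condition, and let $q$ be the spectral projection of $k$ for $(0,\infty)$. It is a polynomial in $k$, so $\|\delta'(q)\|<2\eps$. Choose a self-adjoint $a$, supported in some $[-n,n]$, with $\|a-q\|<\eps$ and $\|\delta'(a)\|<3\eps$. From $-(1+\eps)(1-q)\le k\le(1+\eps)q$ we obtain, for any state $\varphi$,
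\begin{equation}\label{eqends}
\varphi(x)=-1\ \Rightarrow\ \varphi(a)<3\eps,\qquad
\varphi(x)=1\ \Rightarrow\ \varphi(a)>1-3\eps .
\end{equation}

Fix a multiple $l$ of $4$ with $l\ge n+8$, and put $\Pi_-=\Pi_{[1-l,0]}$. Let $L\ge l$ be a multiple of $4$, and put
$$
H=H_{[1-l,0]}+H_{[1,L]},\qquad P=\Pi_-\otimes\Pi_{[1,L]} .
$$
Then $i[H,a]=\delta'(a)$, $HP=0$ and $H\ge g(1-P)$. As $H(1-P)aP=(1-P)[H,a]P$, we get $\|[P,a]\|\le3\eps/g$.

We now decompose $P$ over an interval of parameters. Write $w=w_{2^n}$, $\phi_y=\psi_y^n$ and $Y=2^{n+1}-2$, so that $\phi_0=|0\cdots0\rangle$ and $\phi_Y=|2\cdots2\rangle$. For $t\in[0,1]$ define orthonormal vectors in $(\C^3)^{\otimes n}\otimes\C^2$ by $v_0(t)=\phi_0\otimes e_0$, $v_{Y+1}(t)=\phi_Y\otimes e_1$, and
$$
v_y(t)=\frac{\sqrt{t\,w(y)}\,\phi_y\otimes e_0+\sqrt{(1-t)w(y-1)}\,\phi_{y-1}\otimes e_1}{\sqrt{t\,w(y)+(1-t)w(y-1)}},\qquad1\le y\le Y.
$$
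Let $Q_t$ be the tensor product of $\Pi_-$ with the projection onto their span. It is continuous in $t$.

Put $N=2^{L-n}$ and let $0\le r\le N-2$. Identify $e_0,e_1$ with the vectors $\psi_r^{L-n},\psi_{N+r}^{L-n}$ at the sites $n+1,\dots,L$. Since $w_N(r)=r+1$ and $w_N(N+r)=N-r-1$, we have
$$
\psi^L_{Ny+r}=v_y(t),\qquad t=(r+1)/N .
$$
All the other $\psi^L_X$ are orthogonal to $(\C^3)^{\otimes n}\otimes\C^2$. So this subspace, tensored with the space of the sites $1-l,\dots,0$, reduces both $a$ and $P$, and $P$ restricts to $Q_t$ on it. Letting $L\to\infty$, we conclude that
$$
\|[Q_t,a\otimes1]\|\le3\eps/g\qquad\text{for all }t\in[0,1].
$$

For a projection $Q$ let $\nu(Q)$ be the number of eigenvalues greater than $\frac12$ of the compression of $a$ (or $a\otimes1$) to the range of $Q$. The compression $a_t$ by $Q_t$ satisfies $\|a_t^2-a_t\|\le2\eps+(3\eps/g)^2$. This is less than $\frac14$ for small $\eps$, so $\frac12\notin\Sp(a_t)$ and $\nu(Q_t)$ is constant. Reading off the vectors $v_y(0)$ and $v_y(1)$, we find
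\begin{align*}
\nu(Q_0)&=\nu(\Pi_-\otimes\Pi_{[1,n]})+\nu(\Pi_-\otimes|\phi_0\rangle\langle\phi_0|),\\
\nu(Q_1)&=\nu(\Pi_-\otimes\Pi_{[1,n]})+\nu(\Pi_-\otimes|\phi_Y\rangle\langle\phi_Y|).
\end{align*}
A vector state which equals $\phi_0$ on $[1,n]$ extends by $0$'s to a state with $\varphi(x)=-1$. One which equals $\phi_Y$ there extends by $2$'s to a state with $\varphi(x)=1$. By (\ref{eqends}), the last term in the first line is $0$, while the last term in the second line is the rank of $\Pi_-$. This contradiction shows that $\alpha'$ violates F0.

If $\alpha$ were a cocycle perturbation of an AF flow, then so would be $\alpha'$, and F0 would hold for $\alpha'$. \qed

\section{Quasi-free flows}

Let $H$ be a self-adjoint operator on a separable Hilbert space $\Hil$. The quasi-free flow of the CAR algebra $\A(\Hil)$ is given by $\alpha_t(a^*(\xi))=a^*(e^{itH}\xi)$, and we denote its generator by $\delta_H$. If $H$ is diagonal, this flow is an infinite tensor product of flows of $M_2$, or {\em of product type}.

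Write $H\approx H'$ if for every $\eps>0$ there are an isomorphism $\theta:\A(\Hil')\to\A(\Hil)$ and $b\in\A(\Hil)_{sa}$ such that
$$
\theta\delta_{H'}\theta^{-1}=\delta_H+\ad ib,\qquad\|b\|<\eps .
$$
This is an equivalence relation.

\begin{theo}\label{car}
Let $H$ and $H'$ be self-adjoint operators on separable infinite-dimensional Hilbert spaces. Suppose that they have the same essential spectrum, and the same eigenvalues and multiplicities outside it. Then $H\approx H'$.

In particular, for every $H$ and $\eps>0$ there is a self-adjoint $b$ with $\|b\|<\eps$ such that $\delta_H+\ad ib$ generates a flow of product type. Every quasi-free flow therefore satisfies F0.
\end{theo}

For a trace class operator $T$ let $d\Gamma(T)\in\A(\Hil)$ be its second quantization. It is even, and
$$
\|d\Gamma(T)\|\le\|T\|_1,\qquad[d\Gamma(T),a^*(\xi)]=a^*(T\xi),\qquad[d\Gamma(S),d\Gamma(T)]=d\Gamma([S,T]).
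$$
Thus $\delta_{H+T}=\delta_H+\ad i\,d\Gamma(T)$ for self-adjoint $T$. By the Kato--Rosenblum theorem such perturbations cannot remove absolutely continuous spectrum, so others are needed. We will repeatedly use the fact that an even element of $\A(\E)$ commutes with $a(\xi)$ for $\xi\perp\E$.

Fix a non-empty closed set $\Sigma\subset\R$. Let $D$ be a diagonal operator on a space $\K$, whose eigenvalues form a dense subset of $\Sigma$ and all have infinite multiplicity. Let $H_0$ be a self-adjoint operator on $\Hil_0$ with $\Sp(H_0)\subset\Sigma$. For the moment $\alpha$ and $\delta$ refer to $H_0\oplus D$, and we put
$$
|w|_\alpha=\sup_{|t|\le1}\|\alpha_t(w)-w\| .
$$
For a subspace $\E$ which reduces $H_0$, let $\rho(\E)$ be the infimum of $\limsup_n|w_n|_\alpha$ over all sequences of even unitaries $w_n\in\A(\E\oplus\K)$ such that
$$
w_na(\xi)w_n^*\to-a(\xi),\qquad\xi\in\E .
$$
Taking products shows that $\rho(\E_1\oplus\E_2)\le\rho(\E_1)+\rho(\E_2)$. Our aim is to prove that $\rho(\Hil_0)=0$.

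The first step gives unitaries whose failure to be invariant is measured by an almost central, almost conserved element. They resemble the twist operators of \cite{LSM}, and we obtain them by averaging quasicentral approximate units, as in \cite{V}.

\begin{lem}\label{twist}
Suppose that $H_0|\E$ has a cyclic vector, and that its spectrum lies in an interval of length $\ell>0$. Then there are even unitaries $u_n$ and even self-adjoint elements $J_n$ in $\A(\E)$, with $\|J_n\|\le\pi\ell$, such that for all $\xi\in\E$
$$
u_na(\xi)u_n^*\to-a(\xi),\qquad[J_n,a(\xi)]\to0,\qquad[J_n,u_n]\to0,
$$
and such that, uniformly for $|t|\le1$,
$$
\alpha_t(J_n)-J_n\to0,\qquad\alpha_t(u_n)-e^{itJ_n}u_n\to0 .
$$
In particular $\rho(\E)\le\pi\ell$.
\end{lem}

\begin{proof}
Write $H=H_0|\E$ and let $\xi_0$ be cyclic. Let $P_m$ be the projection onto the span of $\xi_0,H\xi_0,\dots,H^m\xi_0$. Then $(1-P_m)HP_m$ has rank at most one and norm at most $\ell/2$, so $\|[H,P_m]\|_1\le\ell$. Fix $n$ and put
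$$
K_m=\frac1n\int_0^ne^{itH}P_me^{-itH}\,dt,\qquad T_m=i[H,K_m].
$$
These operators are of trace class, with $0\le K_m\le1$, $\|T_m\|_1\le\ell$ and $\|[H,T_m]\|_1\le2\ell/n$. As $m\to\infty$, $K_m\to1$ and $T_m\to0$ strongly. Hence, for fixed $m$, both $[K_m,T_{m'}]$ and $[K_{m'},T_m]$ tend to $0$ in trace norm as $m'\to\infty$.

Let $K^{(n)}$ be the average of $n$ of the $K_m$, with widely separated indices, and put $T^{(n)}=i[H,K^{(n)}]$. In the expansion of $[K^{(n)},T^{(n)}]$ only the $n$ diagonal terms are not negligible. So we can arrange that
$$
\|T^{(n)}\|_1\le\ell,\qquad\|[H,T^{(n)}]\|_1\le2\ell/n,\qquad\|[K^{(n)},T^{(n)}]\|_1\le3\ell/n .
$$
Taking the indices large, we also get $K^{(n)}\to1$, and hence $T^{(n)}\to0$, strongly.

Put $u_n=\exp(i\pi\,d\Gamma(K^{(n)}))$ and $J_n=\pi\,d\Gamma(T^{(n)})$. Then $u_na(\xi)u_n^*=a(e^{i\pi K^{(n)}}\xi)$, and the first three limits follow. Moreover $\|\delta(J_n)\|\to0$. Since $\delta(\pi\,d\Gamma(K^{(n)}))=J_n$, Duhamel's formula gives $\|\delta(u_n)-iJ_nu_n\|\to0$. Integration in $t$ gives the last two limits.
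\end{proof}

The second step cancels the energy $J_n$. Every odd power $u_n^m$ implements the same reflection, and it changes the energy by $mJ_n$. We pay for this change by annihilating a particle in $\K$. The anticommutation relations allow us to superpose the choices of $m$ which suit different values of $J_n$.

\begin{lem}\label{cancel}
Let $\E$ and $\ell$ be as in Lemma \ref{twist}. Suppose that there is a closed interval $I$ of length at least $2\pi\ell$, each point of which is at distance less than $\eta$ from an eigenvalue of $D$. Then $\rho(\E)\le10\eta$.
\end{lem}

\begin{proof}
Put $R=\pi\ell$. By Lemma \ref{twist} we may assume that $R>\eta$. For each $x\in[\eta,R]$ the interval $I$ contains both an odd and an even multiple of $x$. By compactness we find finitely many odd integers $m_k$, even integers $m_k'$, eigenvalues $\lambda_k,\lambda_k'$ of $D$, and continuous functions $c_k\ge0$ on $[0,R]$, such that $\sum_kc_k^2=1$, $c_1=1$ on $[0,\eta]$, and
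\begin{equation}\label{eqres}
|m_kx-\lambda_k|<\eta,\quad|m_k'x-\lambda_k'|<\eta\qquad\text{if }x\ge\eta\text{ and }c_k(x)\ne0 .
\end{equation}
Choose an orthonormal family of eigenvectors of $D$ for the $\lambda_k$ and $\lambda'_k$, and let $d_k,d_k'$ be their annihilation operators. They generate an $\alpha$-invariant matrix algebra $\F$, with $\delta(d_k)=-i\lambda_kd_k$ and $\delta(d_k')=-i\lambda_k'd_k'$. On $C([-R,R]\times\T,\F)$ consider the flow
$$
(\tau_tG)(x,\zeta)=\alpha_t\big(G(x,e^{itx}\zeta)\big).
$$
Its generator $\partial$ acts separately for each $x$, and $\partial\zeta=ix\zeta$.

For $x\ne0$, with $\sigma$ the sign of $x$, put
$$
e=\sum_kc_k(|x|)\,\zeta^{\sigma m_k-1}d_k,\qquad f=\sum_kc_k(|x|)\,\zeta^{\sigma m_k'}d_k' .
$$
At each point these are the annihilation operators of two orthonormal vectors. Both are even functions of $\zeta$. Since the norm of $\sum_k\mu_kd_k$ is the $\ell^2$-norm of $(\mu_k)$, we obtain from (\ref{eqres}) that
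\begin{equation}\label{eqef}
\|\partial e+ixe\|\le\eta,\qquad\|\partial f\|\le\eta\qquad(|x|\ge\eta).
\end{equation}
Let $\varphi$ be a continuous real function of $x$, equal to $0$ for $|x|\le\eta$ and to $\pi/2$ for $|x|\ge2\eta$. Define
\begin{align*}
W&=(\zeta ee^*+\bar\zeta e^*e)\big(\cos\varphi+\sin\varphi\,(e+e^*)(f+f^*)\big)\\
&=\cos\varphi\,(\zeta ee^*+\bar\zeta e^*e)+\sin\varphi\,(\zeta e+\bar\zeta e^*)(f+f^*).
\end{align*}
Both factors in the first line are unitary, because $e+e^*$ and $f+f^*$ are anticommuting self-adjoint unitaries. For $0<|x|\le\eta$ we have $W=\zeta d_1d_1^*+\bar\zeta d_1^*d_1$. So $W$ extends continuously to $x=0$, and $\|\partial W\|\le\eta$ for $|x|\le\eta$.

For $|x|\ge\eta$, (\ref{eqef}) shows that each of $\partial(ee^*)$, $\partial(\zeta e+\bar\zeta e^*)$ and $\partial(f+f^*)$ has norm at most $2\eta$. The term with $\cos\varphi$ is present only when $|x|\le2\eta$. Hence $\|\partial W\|\le6\eta+4\eta$, and $\|\tau_tW-W\|\le10\eta|t|$. Note also that $W$ takes values in the even part of $\F$, and that $W(x,-\zeta)=-W(x,\zeta)$.

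Let $A=\A(\E\oplus\K)$ and $A^\infty=\ell^\infty(A)/c_0(A)$. The sequences of Lemma \ref{twist} define elements $J,u\in A^\infty$ which commute with each other and with $\F$. So there is a homomorphism $\Psi$ of $C([-R,R]\times\T,\F)$ into $A^\infty$ which sends $x$ to $J$ and $\zeta$ to $u$, and is the identity on $\F$. By polar decomposition, $\Psi(W)$ is represented by a sequence of even unitaries $w_n\in A$.

For $\xi\in\E$, the element $a(\xi)$ anticommutes with $u$, and commutes with $J$ and with the even part of $\F$. As $W$ is odd in $\zeta$, it anticommutes with $\Psi(W)$. Finally, let $t_n\to t$ in $[-1,1]$. By Lemma \ref{twist}, the automorphism of $A^\infty$ induced by $(\alpha_{t_n})$ sends $\Psi(W)$ to $\Psi(\tau_tW)$. Hence $\limsup_n|w_n|_\alpha\le10\eta$.
\end{proof}

\begin{lem}\label{reflect}
$\rho(\Hil_0)=0$.
\end{lem}

\begin{proof}
The space $\Hil_0$ is a countable direct sum of cyclic subspaces on which $H_0$ is bounded. By subadditivity and a diagonal argument, it suffices to treat one such subspace $\E$, with spectrum in $[-M,M]$. Its spectral subspaces are again cyclic.

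Suppose that $\Sigma$ has Lebesgue measure zero. Cover $\Sp(H_0|\E)$ by finitely many disjoint intervals of total length less than $\eps$. Lemma \ref{twist} gives $\rho(\E)\le\pi\eps$.

Otherwise the Lebesgue density theorem gives a closed interval $I$ with $0<|I|\le1$ and $|I\setminus\Sigma|<\eps|I|$. Every point of $I$ is then at distance less than $\eta=2\eps|I|$ from an eigenvalue of $D$. Cover $[-M,M]$ by at most $2M/\ell+1$ disjoint intervals of length $\ell=|I|/2\pi$. Lemma \ref{cancel} gives
$$
\rho(\E)\le(2M/\ell+1)\cdot20\eps|I|\le20\eps(4\pi M+1).
$$
In both cases $\eps>0$ is arbitrary.
\end{proof}

The remaining step adapts the flip argument of \cite{ER,K2} and the one-sided intertwining of \cite[Proposition 2.3.5]{R}.

\begin{lem}\label{absorb}
For any self-adjoint operator $H_1$ on a separable space $\Hil_1$, we have $H_0\oplus D\oplus H_1\approx D\oplus H_1$.
\end{lem}

\begin{proof}
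Let $A=\A(\Hil_0\oplus\K\oplus\Hil_1)$, with quasi-free flow $\alpha$ and generator $\delta$. Let $B=\A(\K\oplus\Hil_1)\subset A$. We claim that for finite sets $X\subset A$ and $Y\subset B$, and for $\eps>0$, there is a unitary $z\in\D(\delta)$ with
\begin{equation}\label{eqclaim}
\|\delta(z)\|<\eps,\qquad\|[z,y]\|<\eps\ \ (y\in Y),\qquad{\rm dist}(z^*xz,B)<\eps\ \ (x\in X).
\end{equation}

It suffices to find a unitary $z$ with $|z|_\alpha$ arbitrarily small which satisfies the last two conditions. Indeed, $v=\int_0^1\alpha_t(z)\,dt$ satisfies $\|v-z\|\le|z|_\alpha$ and $\|\delta(v)\|\le|z|_\alpha$. Then $v(v^*v)^{-1/2}$ is a unitary in $\D(\delta)$ whose derivative and distance from $z$ are $O(|z|_\alpha)$.

By approximating with polynomials in the generators, we reduce to the following task. We are given finitely many $\xi\in\Hil_0$, and a subspace $\K_0\subset\K$ spanned by finitely many eigenvectors of $D$. The unitary $z$ should commute with $a(\K_0\oplus\Hil_1)$, and each $z^*a(\xi)z$ should be close to $B$.

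Write $\K=\K_0\oplus\K_1\oplus\K_2$, where $D|\K_1$ and $D|\K_2$ are unitarily equivalent to $D$. Apply Lemma \ref{reflect} to the subspace $\{(\xi,-\xi)\}$ of $\Hil_0\oplus\Hil_0$, with $\K_2$ in place of $\K$. The reflection which is $-1$ on this subspace and $1$ on its complement is the flip of $\Hil_0\oplus\Hil_0$. So we get an even unitary $w\in\A(\Hil_0\oplus\Hil_0\oplus\K_2)$, as nearly invariant as we wish under the flow $\beta$ of $H_0\oplus H_0\oplus D|\K_2$, with $w^*a(\xi\oplus0)w$ close to $a(0\oplus\xi)$ for the given $\xi$.

Divide $\R$ into intervals of length $1/j$. Map the corresponding spectral subspaces of $H_0$ isometrically onto mutually orthogonal subspaces of eigenspaces of $D|\K_1$ with nearby eigenvalues. This gives isometries $V_j:\Hil_0\to\K_1$ with
$$
\|e^{itD}V_j-V_je^{itH_0}\|\le3|t|/j .
$$
Let $\iota_j:\A(\Hil_0\oplus\Hil_0\oplus\K_2)\to A$ be the homomorphism induced by $1\oplus V_j\oplus1$. Then $\alpha_t\iota_j-\iota_j\beta_t\to0$ pointwise, uniformly for $|t|\le1$, as one checks on generators. For large $j$ the unitary $z=\iota_j(w)$ is thus almost invariant. It is an even element of $\A(\Hil_0\oplus\K_1\oplus\K_2)$, and $z^*a(\xi)z$ is close to $a(V_j\xi)\in B$. This proves the claim.

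Now take dense sequences $(x_i)$ in $A$ and $(y_i)$ in $B$. Using (\ref{eqclaim}), choose inductively unitaries $z_n\in\D(\delta)$ and elements $y_{n,i}\in B$ for $i\le n$. With $Z_n=z_1\cdots z_n$, we require that
$$
\|\delta(z_n)\|<2^{-n}\eps,\qquad\|Z_n^*x_iZ_n-y_{n,i}\|<1/n,\qquad\|[z_n,y]\|<2^{-n},
$$
where $y$ runs through $y_1,\dots,y_n$ and all $y_{m,i}$ with $m<n$. Then $\theta=\lim\Ad Z_n$ exists on $B$ and is an injective homomorphism. It is onto $A$, because $\|\theta(y_{n,i})-x_i\|\le1/n+2^{-n}$.

The self-adjoint elements $b_n=-iZ_n\delta(Z_n^*)$ satisfy $\|b_n-b_{n-1}\|=\|\delta(z_n)\|$. So they converge to some $b$ with $\|b\|<\eps$. For $y\in B\cap\D(\delta)$ we have
$$
Z_n\delta(y)Z_n^*=(\delta+\ad ib_n)(Z_nyZ_n^*).
$$
Since $\delta$ is closed, $\delta+\ad ib$ extends $\theta(\delta|B)\theta^{-1}$. Both are generators, so they are equal.
\end{proof}

\noindent{\em Proof of Theorem \ref{car}.}
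Let $\Sigma$ be the common essential spectrum. If it is empty, then $H$ and $H'$ are diagonal and unitarily equivalent. Otherwise choose $D$ as above, and list its eigenvalues with multiplicity as $(\lambda_n)$.

By Weyl's criterion there is an orthonormal sequence $(\xi_n)$ in $\D(H)$ with $\sum_n\|(H-\lambda_n)\xi_n\|<\eps$. Let $P$ be the projection onto its closed span. Define $R=RP$ by $R\xi_n=(H-\lambda_n)\xi_n$. Then $\|R\|_1<\eps$ and $PR$ is self-adjoint. The self-adjoint operator $T=PR-R-R^*$ satisfies $\|T\|_1<3\eps$ and $(H+T)\xi_n=\lambda_n\xi_n$.

Thus $H+T$ contains $D$ as a direct summand. Since $D\cong D\oplus D$, it is unitarily equivalent to $(H+T)\oplus D$. As $\eps$ is arbitrary, $H\approx H\oplus D$.

Write $H=H_0\oplus H_1$, where $H_1$ acts on the closed span of the eigenvectors with eigenvalues outside $\Sigma$. Then $\Sp(H_0)\subset\Sigma$, and Lemma \ref{absorb} gives $H\approx D\oplus H_1$. The last operator is diagonal, and up to unitary equivalence it is the same for $H$ and $H'$. The assertion about F0 now follows from \cite[Theorem 3.6]{BK}. \qed

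\begin{cor}
For every $\mu\in\R$, the time evolution of the isotropic XY chain
$$
\sum_{j\in\Z}\big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\mu\sigma^z_j\big)
$$
is an inner perturbation of a flow of product type.
\end{cor}

\begin{proof}
Removing the bond between $0$ and $1$ is an inner perturbation, and it leaves the tensor product of the flows of two half-chains. The Jordan--Wigner transformation identifies each of these with a quasi-free flow of the CAR algebra. Apply Theorem \ref{car} to both.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BK} O. Bratteli and A. Kishimoto, AF flows and continuous symmetries, Rev. Math. Phys. 13 (2001); arXiv:math/0008179.
\bibitem{BR} O. Bratteli and D. W. Robinson, {\em Operator Algebras and Quantum Statistical Mechanics 2}, second edition, Springer, 1997.
\bibitem{ER} E. G. Effros and J. Rosenberg, $C^*$-algebras with approximately inner flip, Pacific J. Math. 77 (1978), 417--443.
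\bibitem{FNW} M. Fannes, B. Nachtergaele and R. F. Werner, Finitely correlated states on quantum spin chains, Comm. Math. Phys. 144 (1992), 443--490.
\bibitem{HHL} Y.-M. Hu, Z. Han and B. Lian, Exponential $U(1)$ symmetry-breaking phase as a disorder-free quantum glass, arXiv:2512.21847.
\bibitem{K1} A. Kishimoto, Examples of one-parameter automorphism groups of UHF algebras, Comm. Math. Phys. 216 (2001).
\bibitem{K2} A. Kishimoto, UHF flows and the flip automorphism, arXiv:math/0011140.
\bibitem{K3} A. Kishimoto, Approximate AF flows, arXiv:math/0501263.
\bibitem{LB} B. Lian and Z. Bi, Spin chain with continuous exponential symmetry: topological phase and beyond, arXiv:2610.10682.
\bibitem{LSM} E. Lieb, T. Schultz and D. Mattis, Two soluble models of an antiferromagnetic chain, Ann. Physics 16 (1961), 407--466.
\bibitem{L} H. Lin, Almost commuting selfadjoint matrices and applications, Fields Inst. Commun. 13 (1997), 193--233.
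\bibitem{R} M. R\o rdam, {\em Classification of Nuclear, Simple $C^*$-algebras}, Encyclopaedia Math. Sci. 126, Springer, 2002.
\bibitem{V} D. Voiculescu, Some results on norm-ideal perturbations of Hilbert space operators, J. Operator Theory 2 (1979), 3--37.
\end{thebibliography}

\end{document}
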